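\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theo}[lemma]{Theorem}
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{claim}[lemma]{Claim}
\newtheorem{res}[lemma]{Result}
\newcommand{\proof}{\noindent{\em Proof: }}
\newcommand{\wbull}{\hfill$\Box$\medskip}
\newcommand{\G}{\Gamma}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}
\title{A characterization of the bilinear forms graphs of large diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The bilinear forms graph $Bil_q(d\times e)$, $e\ge d$, has the $(d\times e)$-matrices over $\mathbb{F}_q$ as vertices, and its edges join the matrices whose difference has rank $1$. By results of Metsch and of Gavrilyuk and Koolen, for $d\ge3$ it is determined by its intersection array, except possibly when
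\begin{itemize}
\item[-] $q=2$ and $e\in\{d+1,d+2,d+3\}$,
\item[-] $q\ge3$ and $e\in\{d,d+1,d+2\}$.
\end{itemize}
We settle all of these cases for $d\ge d_0$, where $d_0$ is an absolute constant. More generally, for $d\ge d_0$ and $q\ge2$, a distance-regular graph with classical parameters $(d,q,q-1,\beta)$ is a bilinear forms graph whenever $\beta=q^d-1$ or $\beta\ge q^{d+1}-1$.
\end{abstract}

\section{Introduction}

Let $q$ be a prime power and $e\ge d\ge2$. The {\it bilinear forms graph} $Bil_q(d\times e)$ has the $(d\times e)$-matrices over $\mathbb{F}_q$ as vertices, and its edges join the matrices whose difference has rank $1$. It is a $Q$-polynomial distance-regular graph with classical parameters $(d,q,q-1,q^e-1)$. (The terminology is explained in Section \ref{sect-def}.)

Bannai and Ito \cite{BI} proposed to classify the $Q$-polynomial distance-regular graphs of sufficiently large diameter. Part of this programme is to decide which of the known families are determined by their intersection arrays, see \cite{DKT}. The answer can be negative. The twisted Grassmann graphs \cite{vDK} share their arrays with the Grassmann graphs $J_q(2d+1,d)$, the counterparts of the bilinear forms graphs with $e=d+1$.

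After the work of Huang \cite{Huang} and Cuypers \cite{Cuypers}, Metsch \cite{Metsch} characterized $Bil_q(d\times e)$, $d\ge3$, by its intersection array for $q=2$, $e\ge d+4$, and for $q\ge3$, $e\ge d+3$. Gavrilyuk and Koolen \cite{GK19} added the case $q=2$, $e=d$. To our knowledge, no other case has been settled since. Lv and Koolen \cite{LK24,LK26} extended Metsch's method to general classical parameters and to geometric graphs. Gavrilyuk and Vidali \cite{GV} excluded many parameter sets $(d,2,1,\beta)$ with $\beta<2^d-1$. For Grassmann graphs of large diameter, some of the cases left by Metsch were settled in \cite{GK18,KLG}.

We show that, apart from finitely many diameters, there are no exceptions.

\begin{theo}\label{theo-main}
There is an absolute constant $d_0$ such that, for every prime power $q$ and all $e\ge d\ge d_0$, a distance-regular graph with the same intersection array as $Bil_q(d\times e)$ is isomorphic to $Bil_q(d\times e)$.
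\end{theo}

This is a special case of the following result.

\begin{theo}\label{theo-general}
There is an absolute constant $d_0$ with the following property. Let $\G$ be a distance-regular graph with classical parameters $(d,q,q-1,\beta)$, where $q\ge2$ and $d\ge d_0$. If $\beta=q^d-1$ or $\beta\ge q^{d+1}-1$, then $q$ is a prime power, $\beta=q^e-1$ for an integer $e$, and $\G\cong Bil_q(d\times e)$.
\end{theo}

The exponent $d+1$ cannot be replaced by $d+\frac12$, since the alternating forms graph on $\mathbb{F}_p^{2d+1}$ has classical parameters $(d,p^2,p^2-1,p^{2d+1}-1)$. We have not computed $d_0$, and the theorems say nothing about $3\le d<d_0$.

Let us describe the proof. As in \cite{GK19}, we start from the Terwilliger polynomial, which leaves a wide gap in the spectrum of each local graph. For large $d$, this gap forces nearly all common neighbours of two adjacent vertices into a few large cliques. If $\beta=q^d-1$, counting these cliques determines the local graphs.

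If $\beta\ge q^{d+1}-1$, the local spectrum allows many more configurations. We use Terwilliger's balanced set condition to count the vertices that are close to two given cliques. The count has an error term that the local spectrum does not control, and we show by a maximum principle that it is negligible (Proposition \ref{prop-pairs}). This yields an inequality that is tight for the bilinear forms graphs. Its other cases of equality resemble the twisted Grassmann graphs, and we exclude them combinatorially. Once the local graphs are known, we follow Huang and Metsch in applying a theorem of Sprague \cite{Sprague}.

Section \ref{sect-def} collects the results that we quote. Section \ref{sect-cliques} studies the large cliques, and Section \ref{sect-local} determines the local graphs. Section \ref{sect-main} completes the proof of Theorem \ref{theo-general}, and Section \ref{sect-concl} lists what remains open.

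\section{Definitions and preliminaries}\label{sect-def}

We follow \cite{BCN} for the standard theory. For a graph $\G$ with vertex set $V$, we write $\partial$ for the distance, $\G_i(x)$ for the set of vertices at distance $i$ from $x$, and $\G(x)=\G_1(x)$ for the {\it local graph}. The {\it $r$-clique extension} of a graph replaces each vertex by an $r$-clique and each edge by a complete bipartite graph. For matrices, $\|\cdot\|$ is the operator norm and $\|\cdot\|_F$ is the Frobenius norm.

\subsection{Classical parameters}

Put $[i]=(q^i-1)/(q-1)$ and
\[
r=q-1,\qquad s=q^d-q,\qquad t=\beta-r,\qquad \sigma=s+t.
\]
A distance-regular graph $\G$ of diameter $d$ has {\it classical parameters} $(d,q,q-1,\beta)$ if $c_i=q^{i-1}[i]$ and $b_i=([d]-[i])(\beta-r[i])$. We assume throughout that $d\ge3$, that $q\ge2$ (it is necessarily an integer), and that $t\ge s$. Then $c_2=q(q+1)$ and
\[
k=b_0=(s+r)(t+r)/r,\qquad a_1+1=\sigma+r,\qquad k-b_i=[i](\sigma+2r)-r[i]^2.
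\]
The graph is $Q$-polynomial with respect to the eigenvalues $\theta_i=b_i/q^i-[i]$, with primitive idempotents $E_i$. It is formally self-dual, so $\theta_1$ has multiplicity $k$, see \cite[Corollaries 8.4.2 and 8.4.4]{BCN}.

A clique has at most $\beta+1$ vertices, and is a {\it Delsarte clique} if equality holds. Every vertex is at some distance $i\le d-1$ from a Delsarte clique, and exactly $q^i$ vertices of the clique realize this distance, see \cite[Proposition 4.4.6]{BCN} and \cite[Section 2]{LK24}.

\begin{res}[{\cite{Metsch}, see \cite[Proposition 9.3]{DKT}}]\label{res-metsch}
If $\beta\ge q^{d+4}-1$, then $q$ is a prime power, $\beta=q^e-1$ and $\G\cong Bil_q(d\times e)$.
\end{res}

\subsection{The Terwilliger polynomial and the balanced set condition}

For a vertex $x$, let $M$ be the adjacency matrix of $\G(x)$ plus the identity, and put $B=M+qI$. The Terwilliger polynomial \cite[Theorem 4.2, Proposition 4.3]{GK15} gives the following.

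\begin{res}\label{res-gap}
The eigenvalue $\sigma+r$ of $M$ is simple, and all other eigenvalues of $M$ lie in $[-q,0]\cup[s,t]$.
\end{res}

Let $K(a,b)=q^{-\partial(a,b)}$. By \cite[Section 8.4]{BCN}, $K=\kappa_0J+\kappa_1E_1$, where $\kappa_0$ is the average entry of $K$. Taking traces gives $\kappa_1=|V|(1-\kappa_0)/k$. Hence $K$ is positive semidefinite, and so is its Schur complement $K(a,b)-K(x,a)K(x,b)$. After rescaling, the latter is the matrix with entries $[\partial(x,a)+\partial(x,b)-\partial(a,b)]$.

For $w\in\G_i(x)$, $i\ge1$, define a set $U_x(w)$ and a vector $g_w\in\mathbb{R}^{\G(x)}$ by
\[
U_x(w)=\{u\in\G(x)\mid\partial(u,w)\le i\},\qquad g_w(u)=[i+1-\partial(u,w)]\in\{0,1,q+1\}.
\]
Thus $U_x(w)$ is the support of $g_w$, and the vectors $g_y$, $y\in\G(x)$, are the columns of $B$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq-cs}
\langle g_w,\xi\rangle^2\le[2i]\,\xi^\top B\xi\qquad(\xi\in\mathbb{R}^{\G(x)}).
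\end{equation}

In terms of $K$, the balanced set condition reads as follows.

\begin{res}[\cite{Ter95}]\label{res-bal}
If $\partial(x,w)=i\ge1$, then for every $j$ and every vertex $u$,
\[
\sum_{z\in\G(x)\cap\G_j(w)}K(z,u)-\sum_{z\in\G(w)\cap\G_j(x)}K(z,u)
=p^i_{1j}\,\frac{q^{-1}-q^{-j}}{1-q^{-i}}\,\big(K(x,u)-K(w,u)\big).
\]
\end{res}

\subsection{Sprague's theorem}

In a partial linear space, a set of points is {\it closed} if it contains every line that meets it twice. A {\it subspace} is a connected closed set. A set {\it generates} the smallest closed set containing it. A subspace has {\it dimension} $j$ if it is generated by $j+1$ points and no fewer, and a {\it plane} is a subspace of dimension $2$. In a {\it net}, every point off a line $L$ lies on exactly one line disjoint from $L$.

A {\it $d$-net} is a connected partial linear space of dimension $d$ in which
\begin{itemize}
\item[(D1)] every plane is a net;
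\item[(D2)] the intersection of two subspaces is connected;
\item[(D3)] two planes in a subspace of dimension $3$ that share a point share a second point.
\end{itemize}

\begin{res}[\cite{Sprague}]\label{res-sprague}
A finite $d$-net with $d\ge3$ is an attenuated space. In particular, its point graph is a bilinear forms graph.
\end{res}

\subsection{Asymptotic conventions}

Suppose that Theorem \ref{theo-general} is false. Then there is a sequence of counterexamples with $d\to\infty$, along which $q$ may vary. In Sections \ref{sect-cliques}--\ref{sect-main}, $\G$ is a member of this sequence with $d$ large, and we show that it is a bilinear forms graph after all. By Result \ref{res-metsch}, $\beta<q^{d+4}$.

We write $O^*(X)$ for a quantity of absolute value at most $q^CX$ for some constant $C$. We write $o^*(X)$ for one of absolute value at most $q^{-C}X$ for every fixed $C$ and all large $d$. All estimates are uniform in the vertices and cliques involved. {\it Almost all} means all but a proportion $o^*(1)$. We pass to subsequences freely, so a non-negative quantity that is not $o^*(1)$ may be assumed to be at least $q^{-C}$.

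We have $s^{-1/2}=o^*(1)$, $t=O^*(s)$ and $k=st/r+O^*(s)$. For bounded $i$,
\[
c_i=O^*(1),\qquad a_i=[i]\sigma+O^*(1),\qquad b_i=k+O^*(s),\qquad\theta_i=k/q^i+O^*(s).
\]
In particular $k_2=|\G_2(x)|=k^2/c_2+O^*(s^3)$. Almost all vertices are farther from $x$ than any fixed constant, so $\kappa_0=o^*(1)$.

\section{Large cliques}\label{sect-cliques}

\subsection{Lines}

For a maximal clique $L$, put $\ell(L)=|L|-1$ and $\phi(L,z)=|L\cap\G(z)|$. If $z\notin L$, then $\phi(L,z)\le c_2$ by maximality. In particular, two maximal cliques share at most $c_2$ vertices. For $x\in L$ and $\ell=\ell(L)$, counting the edges of $\G(x)$ that leave $L$ gives
\begin{equation}\label{eq-mean}
\sum_{z\in\G(x)\setminus L}(\phi(L,z)-1)=\ell(\sigma+r-\ell)=r(k-\ell)+(\ell-s-r)(t+r-\ell).
\end{equation}

A {\it line} is a maximal clique with $\ell(L)\ge s/2$, and $\ell(L)$ is its {\it length}. The total length of a set $\mathcal S$ of lines is denoted by $\ell(\mathcal S)$, and $\cL_{xy}$ is the set of lines on the edge $xy$. Obtaining large cliques from a bounded smallest eigenvalue is an idea of Hoffman, which was applied to Grassmann graphs in \cite{GK18}.

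\begin{lemma}\label{lem-lines}
Every line satisfies $s-O^*(1)\le\ell(L)\le t+r$. For every edge $xy$ we have $2\le|\cL_{xy}|=O^*(1)$ and $\ell(\cL_{xy})=\sigma+O^*(1)$, and all but $O^*(1)$ common neighbours of $x$ and $y$ lie on lines of $\cL_{xy}$.
\end{lemma}
\proof By Result \ref{res-gap}, $M^2-sM$ is positive semidefinite. Evaluate it at the characteristic vector of $L\setminus\{x\}$, where $L\ni x$ is any maximal clique. With Eq. (\ref{eq-mean}) this gives $s\ell^2\le\ell^3+c_2\ell(\sigma+r)$. Hence $\ell=O^*(1)$ or $\ell\ge s-O^*(1)$.

Take a largest coclique $z_1,\dots,z_c$ in $\G(x)\cap\G(y)$. The least eigenvalue of $\G(x)$ is at least $-q-1$, so $c\le(q+1)^2$. At most $\binom c2c_2$ vertices are adjacent to two of the $z_i$. The vertices of $\G(x)\cap\G(y)$ adjacent to $z_i$ only form a clique, as otherwise the coclique could be enlarged. So $c$ maximal cliques on $xy$ cover all but $O^*(1)$ common neighbours, and every line on $xy$ is one of them. The remaining assertions follow, since $a_1=\sigma+O^*(1)$ and $\ell(L)\le t+r$.\wbull

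When a vertex $x$ is fixed, we call its neighbours {\it points}. Let $N$ be the incidence matrix of the points and the $O^*(s)$ lines through $x$. Let $\boldsymbol\ell$ be the vector of lengths of these lines, and $D$ the corresponding diagonal matrix. Put
\[
G=N^\top N=D+W,\qquad Y=B-NN^\top.
\]
Thus $W(L,L')=|L\cap L'|-1$ for $L\ne L'$. Let $m(y)=|\cL_{xy}|$, and for adjacent points let $j(y,z)$ be the number of lines containing $x,y,z$. Then $Y_{yy}=q+1-m(y)$, $Y_{yz}=1-j(y,z)$ for $y\sim z$, and all other entries of $Y$ vanish. By Lemma \ref{lem-lines}, the absolute row sums of $Y$ are $O^*(1)$. Also $\|N\|=O^*(s^{1/2})$ and $\|W\|_F=O^*(s)$. We add a subscript to these matrices when the base vertex varies.

If an edge lies on exactly two lines $L,L'$, and $p$ common neighbours of its ends lie on neither, then
\begin{equation}\label{eq-two}
\ell(L)+\ell(L')-W(L,L')+p=\sigma+r.
\end{equation}

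\subsection{Lines and distances}

Put $\delta(w,L)=\max_{u\in L}\partial(w,u)$. If $\delta(w,L)=i$, then all but at most $c_i$ vertices of $L$ are at distance exactly $i$ from $w$. Let $\cL_x(w)$ be the set of lines $L\ni x$ with $\delta(w,L)=\partial(w,x)$. It contains every line through $x$ that has a vertex nearer to $w$ than $x$, and $\cL_x(y)=\cL_{xy}$ for $y\sim x$. Let $h_w(u)$ be the number of lines of $\cL_x(w)$ on the point $u$, and put $\epsilon_w=g_w-h_w$.

\begin{lemma}\label{lem-U}
If $1\le i=\partial(x,w)\le3$, then $U_x(w)$ consists of the points on the lines of $\cL_x(w)$ and $O^*(1)$ other points. Hence $\ell(\cL_x(w))=[i]\sigma+O^*(1)$ and $\sum_u|\epsilon_w(u)|=O^*(1)$.
\end{lemma}
\proof Let $U'$ be the set of other points. A line through $x$ that is not in $\cL_x(w)$ has at most $c_{i+1}$ points in $U_x(w)$. By Lemma \ref{lem-lines}, each point of $U'$ therefore has $O^*(1)$ neighbours in $U'$. Eq. (\ref{eq-cs}) for the characteristic vector of $U'$ gives $|U'|^2=O^*(|U'|)$. The rest follows from $|U_x(w)|=k-b_i$.\wbull

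If $\delta(w,L)=i$, let $R_w(L)$ be the set of lines through $w$ all of whose vertices $v$ satisfy $\delta(v,L)\le i$. Two lines are {\it close} if all distances between their vertices are at most $2$. Intersecting lines are close, and for $i=2$ the set $R_w(L)$ consists of the lines through $w$ that are close to $L$.

\begin{lemma}\label{lem-R}
Let $\delta(w,L)=i\in\{2,3\}$.
\begin{itemize}
\item[$(i)$] Both $\ell(R_w(L))$ and the number of $v\sim w$ with $\delta(v,L)\le i$ are equal to $[i-1]\sigma+q^{i-1}\ell(L)+O^*(1)$.
\item[$(ii)$] If $i=3$, the number of $v\sim w$ with $\delta(v,L)=2$ is $q^2+q\,|L\cap\G_2(w)|$.
\end{itemize}
\end{lemma}
\proof Fix $x\in L\cap\G_i(w)$. We choose a second vertex $u\in L\cap\G_i(w)$, avoiding $O^*(1)$ exceptions.

$(i)$ A line of $\cL_w(x)\setminus R_w(L)$ belongs to $\cL_w(u)$ for at most $c_{i+1}$ vertices $u\in L$. So we may assume that $\cL_w(x)\cap\cL_w(u)=R_w(L)$, and also that $\cL_x(w)\cap\cL_{xu}=\{L\}$. By Lemma \ref{lem-U}, $|U_x(w)\cap\G(u)|=\ell(L)+O^*(1)$ and $|U_w(x)\cap U_w(u)|=\ell(R_w(L))+O^*(1)$. The set $U_w(x)\cap U_w(u)$ contains all $v\sim w$ with $\delta(v,L)\le i$, so the two quantities in $(i)$ agree up to $O^*(1)$. Result \ref{res-bal} with $j=i$ now gives
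\[
\frac{[i]\sigma+r\ell(L)}{q^2}-\frac{[i]\sigma+r\ell(R_w(L))}{q^{i+1}}=[i-1]\sigma\,(q^{-1}-q^{-i})+O^*(1),
\]
and $(i)$ follows.

$(ii)$ Let $X$ be the required number. The vertices that it counts lie in $\G(w)\cap\G_2(x)$. We may assume that $\partial(z,u)=\delta(z,L)$ for all $z$ in $\G(x)\cap\G_2(w)$ and in $\G(w)\cap\G_2(x)$. Result \ref{res-bal} with $j=2$ gives
\[
\frac{c_3+r|L\cap\G_2(w)|}{q^2}-\frac{c_3+rX}{q^3}=q^3(q^{-1}-q^{-3}),
\]
which is $(ii)$.\wbull

We record three consequences. First, let $z\in\G_i(x)$ with $i\in\{1,2\}$, and let $L\ni x$ be a line not in $\cL_x(z)$. Removing $U_z(x)$ from the neighbours of $z$ counted in Lemma \ref{lem-R}$(i)$ gives
\begin{equation}\label{eq-up}
|\{w\in\G(z)\cap\G_{i+1}(x)\mid L\in\cL_x(w)\}|=q^i\ell(L)+O^*(1).
\end{equation}

Second, if distinct lines $L,L'$ share an edge, then
\begin{equation}\label{eq-W}
W(L,L')\,(\sigma-\ell(L))\le q\,\ell(L')+O^*(1).
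\end{equation}
Indeed, choose $y\in L\setminus L'$ on no other line that contains two vertices of $L\cap L'$. Then $\{L\}$ and the sets $\cL_{yz}\setminus\{L\}$, $z\in L\cap L'$, are disjoint subsets of $R_y(L')$.

Third, for an edge $xy$ and a line $L'\ni y$ with $x\notin L'$, put $Q_{xy}(L')=R_x(L')\setminus\cL_{xy}$. Then
\begin{equation}\label{eq-Q}
\ell(Q_{xy}(L'))=q\,\ell(L')+O^*(1),\qquad L\in Q_{xy}(L')\iff L'\in Q_{yx}(L).
\end{equation}
Let $\partial(x,w)=i\in\{2,3\}$, $\partial(y,w)=i-1$ and $L'\in\cL_y(w)$. Then $Q_{xy}(L')\subseteq\cL_x(w)$. Otherwise $L'$ would lie in $\G_2(u)\cap\G_{i-1}(w)$ for some $u\in\G_{i+1}(w)$, and this set has size $O^*(1)$. We call $(x,y,w)$ {\it good} if the sets $Q_{xy}(L')$, $L'\in\cL_y(w)$, are pairwise disjoint. Comparing total lengths, we see that they then partition $\cL_x(w)\setminus\cL_{xy}$.

\subsection{Pairs of lines}

For lines $L,L'$ through $x$, let $P(L,L')$ be the number of $w\in\G_2(x)$ with $L,L'\in\cL_x(w)$. Put
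\[
Z=P-\tfrac kq\,G-\boldsymbol\ell\boldsymbol\ell^\top.
\]

\begin{lemma}\label{lem-count}
\begin{itemize}
\item[$(i)$] If $\ell=\ell(L)$, then $P(L,L)=k\ell/q+O^*(s^2)$. Summing over the vertices $w$ counted by $P(L,L)$,
\[
\sum_w(\phi(L,w)-q)^2=\ell(\ell-s)(t-\ell)+O^*(s^2).
\]
\item[$(ii)$] $P(L,L')=O^*(s^2)$ for $L\ne L'$. All entries of $Z$ are $O^*(s^2)$, and $\|NZ\|_F=O^*(s^3)$.
\item[$(iii)$] For every edge $xy$, the triple $(x,y,w)$ is good for almost all $w\in\G(y)$ and almost all $w\in\G_2(y)$. The triple $(w,y,x)$ is good for almost all $w\in\G(y)$.
\end{itemize}
\end{lemma}
\proof $(i)$ Eq. (\ref{eq-up}) gives $c_2P(L,L)=\ell b_1+(k-\ell)(q\ell+O^*(1))$. Further, $\sum_w\phi=\ell b_1$. Counting the common neighbours of pairs of points of $L$ gives $\sum_w\phi(\phi-1)=\ell^2(\sigma-\ell)+O^*(s^2)$. Now use $rk=st+O^*(s)$.

$(ii)$ Fix $L'\ni x$ and a point $y\notin L'$. Put $\ell=\ell(L')$, $\phi=\phi(L',y)$ and $\Lambda=\{w\mid\delta(w,L')=2\}$. We count the walks $y,z,w$ with $w\in\Lambda$, up to errors $O^*(s)$.

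There are $\phi k$ walks with $z\in L'$, and $(\sigma+q\ell)^2$ with $z\in\Lambda$. By Lemma \ref{lem-R}$(ii)$, the number with $\delta(z,L')=3$ is $q^2k$ plus $q$ times the number of pairs $(z,u)$ with such a $z$ and $u\in L'\cap\G_2(z)$. Each of the $\phi$ neighbours $u\in L'$ of $y$ is in $k+O^*(s)$ pairs. Every other $u\in L'$ is in $(q+1)\sigma-(\sigma+q\ell)+O^*(1)$ pairs. So the total number of walks is
\[
(q+1)\phi k+q^2k+(\sigma+q\ell)^2+q^2\ell(\sigma-\ell).
\]
Discard the $k+\sigma(\sigma+q\ell)$ walks with $\partial(y,w)\le1$, divide by $c_2$, and discard the $k$ vertices $w\in\G(x)$. This leaves
\[
|\{w\in\Lambda\cap\G_2(x)\mid y\in U_x(w)\}|=\sigma\ell+\tfrac kq(\phi-1)+O^*(s).
\]
Taking $y\in L\setminus L'$ shows that $P(L,L')=O^*(s^2)$. With $(i)$, this bounds all entries of $Z$.

Next, $(NP)(y,L')$ is the sum of $g_w(y)-\epsilon_w(y)$ over $w\in\Lambda\cap\G_2(x)$, and $(NG)(y,L')=\phi-1-(YN)(y,L')$. Hence
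\[
|(NZ)(y,L')|\le O^*(s)+k\,|(YN)(y,L')|+\sum_{w\in\Lambda\cap\G_2(x)}|\epsilon_w(y)|.
\]
These bounds add up to $O^*(s^4)$, and so do the $O^*(s^2)$ entries with $y\in L'$. Every entry of $NZ$ is $O^*(s^2)$, so $\|NZ\|_F^2=O^*(s^6)$.

$(iii)$ If $Q_{xy}(L')$ meets $Q_{xy}(L'')$, then $L',L''\in R_y(L)$ for some line $L\ni x$ with $y\notin L$. So there are $O^*(s)$ such pairs $L'\ne L''$. Each pair lies in $\cL_y(w)$ for $O^*(1)$ vertices $w\in\G(y)$ and, by $(ii)$, for $O^*(s^2)$ vertices $w\in\G_2(y)$. This proves the first statement.

If $w\in\G(y)\cap\G_2(x)$ and $(w,y,x)$ is not good, then $w$ lies on a line $L'\not\ni y$ that is close to two lines $L_1,L_2\in\cL_{xy}$. All but at most $c_2$ vertices of $L'$ are counted by $P_y(L_1,L_2)=O^*(s^2)$, and each of them has $c_2$ neighbours in $\G(y)$. So there are only $O^*(s)$ such $w$.\wbull

Lemma \ref{lem-count} says nothing about $Z$ on the kernel of $N$. To control it we compare different base vertices.

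\begin{prop}\label{prop-pairs}
$\|Z_x\|_F=o^*(s^3)$ for every vertex $x$.
\end{prop}
\proof Let $\zeta=\max_x\|Z_x\|$. It suffices to show that $\zeta=o^*(s^3)$. Indeed, $DZ=N^\top NZ-WZ$ then gives $\|DZ\|_F\le\|N\|\,\|NZ\|_F+\|W\|_F\,\zeta=o^*(s^4)$.

Suppose that $\zeta\ge q^{-C}s^3$. Choose $x$ and $v$ with $Z_xv=\pm\zeta v$ and $\|v\|^2=s$. By Lemma \ref{lem-count}$(ii)$, the entries of $v$ are $O^*(1)$, $\|Nv\|^2=O^*(s)$, and $\boldsymbol\ell^\top v=\mathbf 1^\top Nv=O^*(s^{3/2})$.

Put $F(a)=\sum_{L\in\cL_x(a)}v(L)$, and let $x,y,z,w$ be a uniformly random geodesic of length $3$ starting at $x$. Then $\E F(y)^2=O^*(1/s)$. Let $\Psi=\E F(z)^2$. We have $k_2\Psi=v^\top Pv=\pm\zeta s+O^*(s^3)$. So the sign is $+$, and $\Psi$ is not $o^*(1)$.

We compute $\E F(w)^2$ in two ways. Eq. (\ref{eq-up}) and Lemma \ref{lem-R}$(ii)$ give, respectively,
\[
\E(F(w)\mid z)=F(z)+\frac{q^2\boldsymbol\ell^\top v+O^*(s)}{b_2},\qquad
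\E(F(z)\mid w)=\frac{F(w)}{[3]}+q\,\E(F(y)\mid w).
\]
Evaluating $\E F(z)F(w)$ by both formulas shows that
\begin{equation}\label{eq-first}
\E F(w)^2=[3]\Psi+o^*(1).
\end{equation}

For the second computation, define a vector $v_y$ on the lines through $y$. Let $v_y(L')$ be the sum of $v$ over $Q_{xy}(L')$ if $x\notin L'$, and $0$ otherwise. By Eq. (\ref{eq-Q}) and the Cauchy--Schwarz inequality,
\[
\|v_y\|^2\le\sum_{L'}\ell(Q_{xy}(L'))\sum_{L\in Q_{xy}(L')}\frac{v(L)^2}{\ell(L)}\le(q^2+o^*(1))s.
\]
Also $\boldsymbol\ell_y^\top v_y=q\,\boldsymbol\ell^\top v+O^*(s)=O^*(s^{3/2})$. If $(x,y,a)$ is good, then $F(a)=F(y)+\sum_{L'\in\cL_y(a)}v_y(L')$. Lemma \ref{lem-count}$(iii)$ therefore yields
\begin{align}
\Psi&=\E\|N_yv_y\|^2/k+o^*(1),\label{eq-psi}\\
\E F(w)^2&=\E\,v_y^\top P_yv_y/k_2+o^*(1)=\E\,v_y^\top Z_yv_y/k_2+(q+1)\Psi+o^*(1).\notag
\end{align}
Comparing with Eq. (\ref{eq-first}), we obtain $\E\,v_y^\top Z_yv_y=q^2\zeta s+o^*(s^4)$. Hence
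\[
\E\,v_y^\top(\zeta I-Z_y)v_y=o^*(s^4).
\]
By the choice of $\zeta$, the matrix $\zeta I-Z_y$ is positive semidefinite, with norm at most $2\zeta=O^*(s^3)$. So $\E\|(\zeta I-Z_y)v_y\|^2=o^*(s^7)$. Now
\[
\zeta N_yv_y=N_y(\zeta I-Z_y)v_y+N_yZ_yv_y
\]
and Lemma \ref{lem-count}$(ii)$ give $\E\|N_yv_y\|^2=o^*(s^2)$. By Eq. (\ref{eq-psi}), $\Psi=o^*(1)$, a contradiction.\wbull

\section{Local graphs of $\G$}\label{sect-local}

The aim of this section is the following proposition.

\begin{prop}\label{prop-local}
Every local graph of $\G$ is the $r$-clique extension of the $([d]\times\beta/r)$-grid.
\end{prop}

\subsection{The case $\beta=q^d-1$}

Here $t=s$. By Lemma \ref{lem-lines}, all lines have length $s+O^*(1)$, and every edge lies on exactly two of them. Fix a vertex $x$.

As in \cite{GK19}, we begin with traces. Let $f$ be the multiplicity of $s$ as an eigenvalue of $M$, let $-\gamma_i$ be the eigenvalues in $[-q,0]$, and put $u=f-2s/r\in\mathbb Z$. From $\tr M=k$ and $\tr M^2=k(2s+r)$ we get
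\[
\sum\gamma_i=s^2/r+us,\qquad\sum\gamma_i^2=(1-u)s^2.
\]
If $u\ge1$, the second equation forces all $\gamma_i$ to vanish, contrary to the first. If $u\le-1$, then $\sum\gamma_i^2\le q\sum\gamma_i<2s^2$, contrary to the second. Hence $f=2s/r=2[d]-2$.

Let $\nu$ be the number of lines through $x$. We have $\|NN^\top-M\|=O^*(1)$ and $\|D-sI\|=O^*(1)$. So, up to errors $O^*(1)$, the eigenvalues of $W=G-D$ are $s$ (once), $0$ ($f$ times) and $-s$ ($\nu-f-1$ times). Since $\tr W^3\ge0$, we get $\nu\le f+2$. On the other hand, the lengths add up to $2k=(f+2)(s+r)$, and each is at most $s+r$. Thus $\nu=2[d]$, and all lengths equal $s+r$. Eq. (\ref{eq-two}) now reads $W(L,L')=r+p$.

Suppose that $p\ge1$ for some point $y\in L\cap L'$, and let $z\sim y$ be a point on neither line. Choose a set of $q$ points of $L\cap L'$ that includes $y$. Let $\xi$ equal $q$ on this set, $-1$ at $z$, and $0$ elsewhere. Then $\xi^\top Y\xi\le r-2q\le-3$. But the vector $\xi'=\xi-ND^{-1}N^\top\xi$ satisfies
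\[
0\le\xi'^\top B\xi'=\xi^\top Y\xi+O^*(1/s),
\]
a contradiction.

So any two adjacent points lie on a common line through $x$, and $W(L,L')\in\{0,r\}$. It follows that $MN=N(sI+W)$. By Result \ref{res-gap}, the $f$ small eigenvalues of $W$ are exactly $0$. Thus $W/r$ is the adjacency matrix, of rank $2$, of a $[d]$-regular graph on $2[d]$ vertices. This graph is complete bipartite, which proves Proposition \ref{prop-local} in this case.\wbull

\subsection{The case $\beta\ge q^{d+1}-1$: almost all edges}

For the rest of Section \ref{sect-local}, $\tau=t/s>q$. A line is {\it short} if its length is $s+o^*(s)$, and {\it long} if its length is $t+o^*(s)$. Formally, these words refer to one tolerance $o^*(s)$, common to all lines, which we enlarge finitely many times.

An edge has {\it type} $n$ if it lies on exactly $n+1$ lines, at least $n$ of them are short, and every triangle containing it lies on a line. An edge of type $1$ lies on one short and one long line. When $x$ is fixed, the type of a point $y$ is that of $xy$.

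\begin{lemma}\label{lem-types}
At every vertex $x$, almost all points have a type. Unless $\tau=q+o^*(1)$, almost all points have type $1$.
\end{lemma}
\proof Sums over $w$ run over $\G_2(x)$. For a point $y$, put $n=m(y)-1$ and
\[
\pi_y=\frac1k\sum_{L\ne L'\in\cL_{xy}}\ell(L)\ell(L'),\qquad
\Xi_y=\sum_{z\sim y}(j(y,z)-1)(j(y,z)-2)\ge0,
\]
where the first sum is over ordered pairs and the second is over points. We estimate in two ways the sum
\[
S=\sum_w\ \sum_{u\in\G(x)\cap\G_2(w)}(h_w(u)-1)(h_w(u)-2).
\]

{\it Step 1.} We have $\sum_w\sum_uh_w(u)(h_w(u)-1)=\tr(PW)$. By Proposition \ref{prop-pairs}, this is $\frac kq\|W\|_F^2+\boldsymbol\ell^\top W\boldsymbol\ell+o^*(s^4)$. Writing $j=j(y,z)$, we get
\begin{equation}\label{eq-hh}
\sum_w\sum_uh_w(u)(h_w(u)-1)=\frac kq\sum_y\Big(n(n+1)+\sum_{z\sim y}j(j-1)+q\pi_y\Big)+o^*(s^4).
\end{equation}

{\it Step 2.} We show that
\begin{equation}\label{eq-ee}
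\sum_w\|\epsilon_w\|^2=\frac kq\sum_y\Big((q-n)^2+\sum_{z\sim y}(j-1)^2+qr(q-n)\Big)+o^*(s^4).
\end{equation}
Let $\xi\in\mathbb R^{\G(x)}$ be orthogonal to $\mathbf 1$, and let $f=\sum_y\xi_yK(\cdot,y)$. Then $f(x)=0$, and $f(a)=rq^{-i-1}\langle g_a,\xi\rangle$ for $a\in\G_i(x)$. Also $\|f\|^2=\kappa_1rq^{-2}\xi^\top B\xi$.

The function $f$ lies in the image of $E_1$. By the $Q$-polynomial property, its entrywise square lies in the image of $E_0+E_1+E_2$. So, for the adjacency matrix $A$ of $\G$, the function $(A-\theta_1I)(A-\theta_2I)f^2$ is constant, with value $(k-\theta_1)(k-\theta_2)\|f\|^2/|V|$. Its value at $x$ is $c_2\sum_wf(w)^2+(a_1-\theta_1-\theta_2)\sum_yf(y)^2$. Hence
\[
\sum_w\langle g_w,\xi\rangle^2=\xi^\top(\alpha_2B^2+\alpha_1B)\xi,\qquad
\alpha_2=k/q+o^*(k),\quad\alpha_1=kr+o^*(k),
\]
with $\alpha_1,\alpha_2$ independent of $\xi$. If also $N^\top\xi=0$, then $B\xi=Y\xi$ and $\langle g_w,\xi\rangle=\langle\epsilon_w,\xi\rangle$. Thus the quadratic forms of $\sum_w\epsilon_w\epsilon_w^\top$ and $\alpha_2Y^2+\alpha_1Y$ agree on a subspace of codimension $O^*(s)$.

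Both matrices have norm $O^*(s^2)$. For the first, it suffices by Lemma \ref{lem-U} to check that $\sum_w|\epsilon_w(u)|=O^*(s^2)$ for each point $u$. The sums $\sum_wg_w(u)$ and $\sum_wh_w(u)$ both equal $k\sigma/q+O^*(s^2)$, by the intersection numbers and Lemma \ref{lem-count}$(i)$. Moreover, $\epsilon_w(u)<0$ requires $h_w(u)\ge2$, which holds for $O^*(s^2)$ vertices $w$ by Lemma \ref{lem-count}$(ii)$. This proves the bound. So the traces of the two matrices differ by $O^*(s^3)$, which gives Eq. (\ref{eq-ee}).

{\it Step 3.} Consider $2\epsilon_w(u)^2-h_w(u)(h_w(u)-1)$. It equals $(h_w(u)-1)(h_w(u)-2)$ if $\partial(u,w)=2$, and $0$ if $\partial(u,w)=3$. If $u=y\sim w$, it equals $2(q-n)^2-n(n+1)$, and each $y$ has $b_1$ such neighbours $w$. Eqs. (\ref{eq-hh}) and (\ref{eq-ee}) therefore give
\[
S=\frac kq\sum_y\big(rn(2q+1-n)+\Xi_y-q\pi_y\big)+o^*(s^4).
\]

{\it Step 4.} All terms of $S$ are non-negative. Fix a point $z$ and one of its $O^*(1)$ neighbouring points $y$ with $j(y,z)\notin\{1,2\}$. All but $O^*(s)$ vertices $w\in\G(y)\cap\G_2(x)$ are adjacent neither to $z$ nor to another such $y$. By Eq. (\ref{eq-up}), all but $O^*(s)$ of them also satisfy $h_w(z)=j(y,z)$. Hence $S\ge k\sum_y\Xi_y-o^*(s^4)$, and so
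\[
\sum_y\big(q\pi_y-rn(2q+1-n)+r\,\Xi_y\big)\le o^*(k).
\]

Write the lengths of the lines on $xy$ as $(1+\lambda_a)s$. Then $\lambda_a\ge-O^*(1/s)$ and $\sum_a\lambda_a=\tau-n+O^*(1/s)$. Since $k=\tau s^2/r+O^*(s)$, the last inequality becomes
\[
\sum_y\Big(n(n-1)\Big(1-\frac q\tau\Big)+\frac q\tau\sum_{a\ne b}\lambda_a\lambda_b+\Xi_y\Big)\le o^*(k).
\]
Each of the three terms is at least $-O^*(1/s)$, so each is $o^*(1)$ for almost all $y$. The second term shows that at most one line on $xy$ is not short. The third shows that $j(y,z)\ge1$ for all $z\sim y$. The first gives $n=1$ unless $\tau=q+o^*(1)$.\wbull

\subsection{Excluding the higher types}

\begin{lemma}\label{lem-type1}
At every vertex $x$, almost all points have type $1$.
\end{lemma}

By Lemma \ref{lem-types}, we may assume in this subsection that $\tau=q+o^*(1)$. An edge of type $n$ then has $1\le n\le q$. It lies on $n$ short lines and a further line of length $(q+1-n)s+o^*(s)$, which is short only if $n=q$.

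Call $w\in\G_2(x)$ {\it generic} if $\mu=\G(x)\cap\G(w)$ has the following properties.
\begin{itemize}
\item[(G1)] For all $y\in\mu$, the edges $xy$ and $yw$ have types, and $(x,y,w)$ and $(w,y,x)$ are good.
\item[(G2)] Two adjacent points of $\mu$ lie on exactly one common line through $x$.
\item[(G3)] Every short or long line in $\cL_x(w)$ contains exactly $q$ points of $\mu$.
\end{itemize}
Almost all $w$ are generic. For (G1) use Lemmas \ref{lem-types} and \ref{lem-count}$(iii)$, and for (G3) use Lemma \ref{lem-count}$(i)$. For (G2), there are $O^*(s^2)$ adjacent pairs of points with $j\ne1$, and each has $a_1$ common neighbours.

Let $w$ be generic, and let $y,y'\in\mu$ be non-adjacent. Since $(x,y,w)$ and $(w,y',x)$ are good, closeness is a bijection between $\cL_{xy'}$ and $\cL_{yw}$. Hence:
\begin{itemize}
\item[(G4)] Each $Q_{xy}(L')$, $L'\in\cL_{yw}$, contains exactly one line through $y'$. All non-neighbours of $y$ in $\mu$ have the same type, namely that of $yw$.
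\end{itemize}

\begin{claim}\label{claim-mu}
If $w$ is generic and $y\in\mu$ has type $q$, then $q=2$, and every line in $\cL_x(w)\setminus\cL_{xy}$ is short and contains a neighbour of $y$ in $\mu$.
\end{claim}
\proof All adjacencies in this proof are taken in $\mu$. By (G2) and (G3), $y$ has $q^2-1$ neighbours and $q$ non-neighbours. By (G1), each neighbour lies on a line of $\cL_{yw}$.

Let $L'\in\cL_{yw}$ be short, and let $y'\in L'$ be a neighbour of $y$. Both $Q_{xy}(L')$ and its subset $\cL_{xy'}\setminus\cL_{xy}$ have total length $qs+o^*(s)$, so they are equal. If $L'$ contained two neighbours of $y$, then by (G2) the set $Q_{xy}(L')$ would consist of one long line. By (G4), that line would also contain the $q$ non-neighbours of $y$, contrary to (G3). So $L'$ contains at most one neighbour of $y$.

Let $yw$ have type $n$. By Eq. (\ref{eq-W}), the further line on $yw$ contains at most $\lfloor q/n\rfloor$ neighbours of $y$ on each line of $\cL_{xy}$. Thus
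\[
q^2-1\le n+(q+1)\lfloor q/n\rfloor,
\]
which forces $n=1$ or $q=n=2$.

Suppose that $n=1$, so that $y$ has a non-neighbour $y_1$ of type $1$. A point of type $1$ has $2r$ neighbours, of which at most $r$ have type $q$. By (G4), the $q^2-q+1>r$ non-neighbours of $y_1$ all have type $q$. So every point of type $1$ has a non-neighbour of type $q$, and is therefore adjacent to all other points not of type $q$.

Let $y_1,\dots,y_q$ be the points of $\mu$ on the long line through $y_1$. They have type $1$, and their short lines are distinct. Another point not of type $q$ would lie on all these $q$ short lines, which is impossible. So all other points have type $q$. By (G4), each of them is adjacent to all of the $y_i$ or to none. Take $z\ne y_1$ in $\mu$ on the short line through $y_1$, and a non-neighbour $z'$ of $z$. Then $z$ is adjacent to all $y_i$, so $z'$ has type $q$. By (G4), $z'$ is adjacent to $y_1$ as well. So $z$ and $z'$ both lie on the short line through $y_1$, a contradiction.

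Hence $q=2$, and the non-neighbours of each point of type $2$ have type $2$. There are at least three points of type $2$, and they would all be adjacent to any point of type $1$. Such a point has only two neighbours, so all points of $\mu$ have type $2$. Each of the three short lines $L'\in\cL_{yw}$ contains exactly one neighbour $y'$ of $y$, and the sets $Q_{xy}(L')=\cL_{xy'}\setminus\cL_{xy}$ partition $\cL_x(w)\setminus\cL_{xy}$.\wbull

\begin{claim}\label{claim-gq}
Only $o^*(k)$ points have type $q$.
\end{claim}
\proof For $q\ge3$ this follows from Claim \ref{claim-mu}. Let $q=2$, so that $k=2s^2+o(s^2)$, and suppose that a positive proportion of the points have type $2$. The argument below is an approximate form of Higman's inequality for generalized quadrangles.

For almost all points $y$ of type $2$, almost all $w\in\G(y)\cap\G_2(x)$ are generic. By Eq. (\ref{eq-up}) and Claim \ref{claim-mu}, almost every line through $x$ is then short and contains a neighbour of $y$. Hence almost all points have type $2$, and there are $6s+o(s)$ lines through $x$. Almost all entries of $NW$ are positive, and almost all its row sums are at most $6s+o(s)$. So almost all entries of $NW$ equal $1$, and almost all entries of $GW=DW+W^2$ equal $s+o(s)$.

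By Eq. (\ref{eq-W}), $W$ restricted to the short lines is the adjacency matrix of a graph. In this graph, almost all valencies are $2s+o(s)$. Almost all adjacent pairs have $o(s)$ common neighbours, and almost all non-adjacent pairs have $s+o(s)$. Take a typical vertex, let $X_1$ be the set of its neighbours, and let $X_2$ be the set of the $4s+o(s)$ other vertices. Let $H$ be the $X_1\times X_2$ matrix with entry $1$ for adjacent pairs and $-1$ otherwise.

Almost all vertices of $X_1$ have $o(s)$ neighbours in $X_1$. So almost all rows of $H$ have $2s+o(s)$ entries $1$, and almost all pairs of rows have $s+o(s)$ of these in common. Thus $\|HH^\top\|_F=o(s^2)$. Almost all vertices of $X_2$ have $s+o(s)$ neighbours in each of $X_1$ and $X_2$. So almost all of the $4s^2+o(s^2)$ ordered adjacent pairs in $X_2$ give columns with inner product $-2s+o(s)$. Thus $\|H^\top H\|_F\ge4s^2-o(s^2)$. The two norms are equal, a contradiction.\wbull

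\noindent{\it Proof of Lemma \ref{lem-type1}:} Call a line through $x$ {\it clean} if almost all its points have a type smaller than $q$. By Claim \ref{claim-gq} and Markov's inequality, almost every point has such a type and lies on clean lines only. Let $n$ be the largest type of a point with this property, and suppose that $2\le n<q$.

There are at most $(n+o^*(1))k/s=(nq/r+o^*(1))s$ short lines through $x$. Let $L$ be a clean line of length $(q+1-n)s+o^*(s)$. Almost all its points have type $n$, so the sum of $W(L,L')$ over the short lines $L'$ is $n(q+1-n)s+o^*(s)$. Each term is at most $\lfloor q/n\rfloor$ by Eq. (\ref{eq-W}). Therefore
\[
r(q+1-n)\le q\lfloor q/n\rfloor.
\]
For $q=3$ this reads $4\le3$. For $q\ge4$ it fails because $rn(q+1-n)\ge2r^2>q^2$. Hence $n=1$.\wbull

\subsection{From almost all edges to all edges}

We return to an arbitrary $\tau>q$. Call an edge {\it ordinary} if it lies on exactly two lines, one long and one short. Call it {\it special} if it lies on exactly $q+1$ lines, all short.

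\begin{claim}\label{claim-all}
Every line is short or long, every edge is ordinary or special, and every triangle lies on a line. If two short lines share an edge, then they share no further vertex and $\tau=q+o^*(1)$.
\end{claim}
\proof Suppose that $s+q^{-C}s\le\ell(L)\le t-q^{-C}s$, and fix $x\in L$. By Lemma \ref{lem-lines}, $L$ shares no edge with a long line. By Eq. (\ref{eq-W}), $W(L,L')\le r$ for every short line $L'$. Hence $\phi(L,z)-1\le r$ for all points $z$ of type $1$. By Lemma \ref{lem-type1}, this contradicts Eq. (\ref{eq-mean}). So every line is short or long.

An edge on a long line is ordinary by Lemma \ref{lem-lines}. If two short lines share an edge, then Eq. (\ref{eq-W}) gives $W=1$ and $\tau=q+o^*(1)$, so the edge is special. Finally, suppose that a triangle $xyz$ lies on no line, and take a short line $L'$ on $yz$. Then $\cL_{xy}$ and $\cL_{xz}$ are disjoint subsets of $R_x(L')$. So $2\sigma\le\sigma+qs+o^*(s)$, which is false.\wbull

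Put $\omega=\sigma+2r$. For an ordinary edge $xy$ with lines $L,L'$, write $W(xy)=W(L,L')$. Eq. (\ref{eq-two}) becomes
\begin{equation}\label{eq-ord}
W(xy)-r=\ell(L)+\ell(L')-\omega.
\end{equation}

\begin{claim}\label{claim-flat}
All long lines have the same length $\lambda$. At every vertex, almost all short lines have length $\omega-\lambda$.
\end{claim}
\proof Fix $x$. By Lemmas \ref{lem-type1} and \ref{lem-count}$(i)$, almost all $w\in\G_2(x)$ satisfy (G3) and have all edges $xy$, $yw$ with $y\in\mu$ ordinary. For such $w$ and $y$, let $L_1,L_2$ be the long and the short line on $xy$, and $L_1',L_2'$ those on $yw$.

The $r$ other points of $\mu$ on $L_1$ form triangles with $y$ and $w$. Two long lines share no edge, so these points lie on $L_2'$, and $W(L_1,L_2')=r$. Let $y'$ be one of them. Suppose that $y''\ne y$ lies on both $L_2$ and $L_2'$. The line containing the triangle $xy'y''$ is neither $L_1$ nor $L_2$. So it is both the short line on $xy'$ and the long line on $xy''$, which is absurd. Hence the $r$ other points of $\mu$ on $L_2$ lie on $L_1'$, and $W(L_2,L_1')=r$. By Eq. (\ref{eq-ord}),
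\begin{equation}\label{eq-swap}
\ell(L_1')=\omega-\ell(L_2),\qquad\ell(L_2')=\omega-\ell(L_1),\qquad W(yw)=2r-W(xy).
\end{equation}

Every vertex lies on $(1+o^*(1))k/t$ long and $(1+o^*(1))k/s$ short lines. The sum of $1/W$ over the ordinary edges at a vertex counts the pairs of a long and a short line that share an edge there. So this sum is at most $(1+o^*(1))k/r$.

Applying this bound at $y$, with Eq. (\ref{eq-swap}), gives $W(xy)\le r$ for almost all $y\sim x$. Applying it at $x$ then shows that almost all pairs of a long and a short line through $x$ have $W=r$. By Eq. (\ref{eq-ord}), there is an integer $\lambda(x)$ such that almost all long lines through $x$ have length $\lambda(x)$, and almost all short ones have length $\omega-\lambda(x)$. By Eq. (\ref{eq-swap}), $\lambda(y)=\lambda(x)$ for almost all $y\sim x$.

A set of at most $|V|/2$ vertices induces a subgraph of average valency at most $(k+\theta_1)/2<3k/4$. So $\lambda(x)$ is a constant $\lambda$.

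Finally, let $L$ be a long line with $\ell(L)\ne\lambda$. For every $y\in L$ and almost all $w\sim y$, Eq. (\ref{eq-ord}) gives $\phi(L,w)\in\{1,\,q+\ell(L)-\lambda\}$. This contradicts Lemma \ref{lem-count}$(i)$.\wbull

\begin{claim}\label{claim-special}
Every short line has length at most $\omega-\lambda$, and there are no special edges.
\end{claim}
\proof A short line is {\it heavy at} one of its vertices $x$ if at least a tenth of its edges at $x$ are special, and {\it light at} $x$ otherwise. By Lemma \ref{lem-type1}, only $o^*(s)$ lines are heavy at any given vertex. We first show the following.
\begin{itemize}
\item[$(*)$] If two lines $L_a,L_b$ on a special edge $xy$ have length at most $\omega-\lambda$ and are light at $x$, then both are heavy at $y$.
\end{itemize}
Here $\tau=q+o^*(1)$, so there are $(1+o^*(1))s/r$ long lines through $x$. By Eq. (\ref{eq-ord}), each contains at most $r$ points of $L_a$ and at most $r$ points of $L_b$. So $L_b$ has no point on at most $(0.1+o(1))s/r$ of them. Hence at least $(0.8-o(1))s$ points $x'\in L_a$ lie on a long line $L_1\ni x$ that contains a point $x''\in L_b$. The line containing the triangle $yx'x''$ is not $L_a$. It is also not $L_1$, and shares an edge with $L_1$, so it is short. Thus $yx'$ is special, and $(*)$ follows.

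Let $L$ be a short line longer than $\omega-\lambda$. By Eq. (\ref{eq-ord}), every vertex $w\notin L$ on a long line that shares an edge with $L$ has $\phi(L,w)>q$. By Lemma \ref{lem-count}$(i)$, only $o^*(s^3)$ vertices have this property. So almost all edges of $L$ are special. For a fixed $y\in L$, distinct special edges $yz$ of $L$ have no other line in common. So for almost all edges of $L$, the $q\ge2$ other lines have length $\omega-\lambda$ and are light at both ends. This contradicts $(*)$, and the first statement follows.

By $(*)$, every special edge has an end at which at least two of its $q+1$ lines are heavy. Let $\rho_x=o^*(s)$ be the number of lines that are heavy at $x$. At most $\rho_x^2$ special edges at $x$ lie on two such lines, while there are at least $\rho_xs/(20(q+1))$ special edges at $x$. Summing over $x$, the number of special edges is at most $o^*(1)$ times itself. So it is zero.\wbull

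\noindent{\it Proof of Proposition \ref{prop-local} for $\beta\ge q^{d+1}-1$:} All edges are now ordinary, with $W\le r$. Let $L$ be a long line through $x$. Then $\phi(L,z)\le q$ for all points $z\notin L$, so Eq. (\ref{eq-mean}) gives $\ell(L)\ge t+r$. Hence $\ell(L)=t+r=\beta$, and $\phi(L,z)=q$ for all such $z$. So there are $k/\beta=[d]$ long lines through $x$, and each has exactly $r$ points in common with each short line through $x$. Since every triangle lies on a line, the proposition follows.\wbull

\section{Main result}\label{sect-main}

By Proposition \ref{prop-local}, the lines are exactly the maximal cliques. The lines through a vertex fall into two classes, every edge lies on one line of each class, and a vertex off a line has $0$ or $q$ neighbours on it. We construct a $d$-net from $\G$. The plan of this section is that of \cite{Huang,Metsch}, and the first claim uses the triangulability argument of Munemasa and Shpectorov \cite{MS}.

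\begin{claim}\label{claim-colour}
The lines can be divided into {\em rows} and {\em columns} so that the rows are Delsarte cliques and, at every vertex, the rows and the columns are the two classes.
\end{claim}
\proof If $t>s$, let the rows be the long lines. Let $t=s$, so that all lines are Delsarte cliques.

Fix $x$, let $w\in\G_i(x)$, and put $\Phi=\G(w)\cap\G_{i-1}(x)$. Each line through $w$ meets $\Phi$ in $0$ or $q^{i-1}$ vertices, so $[i]$ lines of each class meet $\Phi$. These lines cover $2[i](s+r)-r[i]^2=k-b_i$ neighbours of $w$, that is, all of $U_w(x)$. Thus every edge in $\G_i(x)$ lies on a line that meets $\G_{i-1}(x)$.

Applying this to $i-1$, we see that two vertices of $\Phi$ lie on at most one common line through $w$. So $\Phi$ is the line graph of a simple $q^{i-1}$-regular bipartite graph with parts of size $[i]<2q^{i-1}$. Hence $\Phi$ is connected.

A {\it choice} at a vertex declares one class to be the rows. Choices at adjacent vertices {\it agree} if they select the same line on the edge joining them. A triangle lies on a line, so agreement along two of its edges implies agreement along the third. Make a choice at $x$, and extend it by induction on $i$. Since $\Phi$ is connected, one choice at $w$ agrees with those at all vertices of $\Phi$. Adjacent vertices of $\G_i(x)$ have a common neighbour in $\G_{i-1}(x)$, so their choices agree as well.\wbull

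Let $\Pi$ be the partial linear space of the vertices and the rows, and let $\cA_x(w)$ be the set of rows in $\cL_x(w)$. Since rows are Delsarte cliques, these are exactly the rows through $x$ with a vertex nearer to $w$ than $x$. So $|\cA_x(w)|=[i]$ for $i=\partial(x,w)$, and $\cA_x(x)=\emptyset$. Clearly $\cA_x(v)\subseteq\cA_x(w)$ if $v$ lies on a geodesic from $x$ to $w$.

For a row $L'$ at distance $1$ from $x$, let $S_x(L')$ be the set of rows through $x$ that are close to $L'$. We call these sets {\it blocks at} $x$.

\begin{claim}\label{claim-blocks}
$S_x(L')=\cA_x(v)$ for every $v\in L'\cap\G_2(x)$, and any two rows through $x$ lie in exactly one block. If $L_0$ is the row on an edge $xy$, then two other rows $L',L''\ni y$ satisfy $S_x(L')=S_x(L'')$ if and only if $L_0,L',L''$ lie in a block at $y$.
\end{claim}
\proof The $q$ neighbours of $x$ on $L'$ lie on one column $T\ni x$ and on $q$ distinct rows through $x$. Let $v\in L'\cap\G_2(x)$. The set $\G(x)\cap\G(v)$ meets $q+1$ rows and $q+1$ columns through $x$, each in $q$ points. By Lemma \ref{lem-U}, these lines make up $\cL_x(v)$. No two of these points lie in both the same row and the same column, because their triangle with $v$ lies on a line.

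Suppose that a column $T'\ne T$ through $x$ is close to $L'$. Then every $v\in L'\cap\G_2(x)$ has neighbours on $T'$ in $q$ of the $q+1$ rows of $\cA_x(v)$. So $v$ is adjacent to one of the $qr$ points that $T'$ has on the $q$ rows above. Each of these points has at most $q$ neighbours on $L'$, and $L'$ is too large for this. By Lemma \ref{lem-R}$(i)$, $R_x(L')$ therefore consists of $T$ and $q+1$ rows. This proves the first assertion.

Fix rows $L_1,L_2$ through $x$. There are $\beta r$ {\it transversals}, that is, rows that meet both and do not contain $x$. A vertex $w\in\G_2(x)$ with $L_1,L_2\in\cA_x(w)$ lies on at least $r$ transversals, since $q$ of the $q+1$ rows of $\cA_w(x)$ meet each $L_i$. So there are at most $\beta(\beta+1-q)$ such vertices.

Now let $S=S_x(L')$ be a block. Start at any of the $\beta+1-q$ vertices $v\in L'\cap\G_2(x)$, and move along one of the $q$ other rows of $\cA_v(x)$ to one of its $\beta-q$ other vertices $w\in\G_2(x)$. Then $\cA_x(w)=S$, and each $w$ is reached at most $q$ times. So at least $(\beta+1-q)(\beta-q)$ vertices have $\cA_x(w)=S$. Since $2(\beta-q)>\beta$, exactly one block contains $L_1$ and $L_2$.

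For the last assertion, take $L\in S_x(L')\setminus\{L_0\}$. Then $S_y(L)$ is the block at $y$ containing $L_0$ and $L'$. Both conditions say that $L''$ is close to $L$.\wbull

Thus the rows through $x$ and the blocks at $x$ form a linear space $\cP_x$. For an edge $xy$ on the row $L_0$, the map $L'\mapsto S_x(L')$ induces a bijection between the blocks containing $L_0$ at $y$ and those at $x$.

\begin{claim}\label{claim-proj}
$\cP_x$ is a projective space of order $q$, and each $\cA_x(w)$ is a subspace of $\cP_x$. If $\partial(x,w)=i\ge2$ and $y\in\G(x)\cap\G_{i-1}(w)$, then $\cA_x(w)$ is the union of the distinct blocks $S_x(L')$, $L'\in\cA_y(w)$.
\end{claim}
\proof We prove the statements about $\cA_x(w)$ by induction on $i$. Each $L'\in\cA_y(w)$ has a vertex at distance $i-2$ from $w$, so $S_x(L')\subseteq\cA_x(w)$. The subspace $\cA_y(w)$ does not contain the row on $xy$, so these blocks are distinct. They cover $1+q[i-1]=[i]$ rows, hence all of $\cA_x(w)$. Since $y$ can be taken on any row of $\cA_x(w)$, this set is a subspace.

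By Eq. (\ref{eq-up}), a block and a row outside it lie in some $\cA_x(w)$ with $\partial(x,w)=3$. This subspace has $q^2+q+1$ elements, so it is a projective plane of order $q$. The Veblen--Young axiom follows.\wbull

\begin{claim}\label{claim-closed}
Let the row $L'$ be at distance $i-1$ from $x$. The sets $\cA_x(v)$, $v\in L'\cap\G_i(x)$, coincide, and the sets $\cA_x(z)$, $z\in L'\cap\G_{i-1}(x)$, are distinct hyperplanes of this subspace.
\end{claim}
\proof For $i\le2$ this is clear or follows from Claim \ref{claim-blocks}. Let $i\ge3$, take $z\in L'\cap\G_{i-1}(x)$ and $y\in\G(x)\cap\G_{i-2}(z)$, and let $L_0$ be the row on $xy$. By induction, all vertices of $L'\cap\G_{i-1}(y)$ have the same set $\cA_y(\cdot)=S'$. They include every $v\in L'\cap\G_i(x)$. So $L_0\notin S'$, and $\cA_x(v)$ is independent of $v$ by Claim \ref{claim-proj}. It contains $\cA_x(z)$ as a hyperplane.

Let $z'\ne z$ lie in $L'\cap\G_{i-1}(x)$. If $\partial(y,z')=i-1$, then $L_0\notin\cA_y(z')$, so $L_0$ belongs to $\cA_x(z)$ but not to $\cA_x(z')$. If $\partial(y,z')=i-2$, then $\cA_y(z)$ and $\cA_y(z')$ are distinct subsets of $S'$ by induction. Distinct rows of $S'$ give distinct blocks at $x$, so again $\cA_x(z)\ne\cA_x(z')$.\wbull

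\noindent{\it Proof of Theorem \ref{theo-general}:} For a subspace $S$ of $\cP_x$, put
\[
\Delta(x,S)=\{v\in V\mid\cA_x(v)\subseteq S\}.
\]
This set is connected, and it is closed in $\Pi$ by Claim \ref{claim-closed}. Its rows through $x$ are those of $S$. If $S$ is a block, then $\Delta(x,S)$ is generated by any two rows of $S$. Indeed, its vertices in $\G_2(x)$ lie on transversals, and each of its vertices in $\G(x)$ lies on a row $L'$ with $S_x(L')=S$.

Let $\Sigma\ni x$ be any subspace of $\Pi$. By the previous paragraph, its rows through $x$ form a subspace $S$ of $\cP_x$. For a neighbour $y\in\Sigma$ of $x$, a row $L'\ni y$ with $x\notin L'$ lies in $\Sigma$ if and only if $S_x(L')\subseteq S$. So the rows of $\Sigma$ through $y$ are determined by $S$, and there are $|S|$ of them. By connectivity, $\Sigma=\Delta(x,S)$, and $|S|=[j]$ with $j$ independent of $x$. Call $j$ the rank of $\Sigma$.

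The subspace $\Sigma$ is generated by $x$ and one more vertex on each row of a basis of $S$. Two subspaces of ranks $a$ and $b$ that meet or are joined by an edge lie in a subspace of rank at most $a+b+1$. By repeated merging, a subspace generated by $j$ vertices has rank less than $j$. So the rank equals the dimension, and $\Pi$ has dimension $d$.

In a plane, every vertex is on $q+1$ rows, and any two vertices are at distance at most $2$. A vertex off a row of the plane thus has $q$ neighbours on it, and lies on exactly one row of the plane disjoint from it. This is (D1). Since $\Delta(x,S_1)\cap\Delta(x,S_2)=\Delta(x,S_1\cap S_2)$, we have (D2). Two blocks in a projective plane meet, which gives (D3).

By Result \ref{res-sprague}, $\G$ is a bilinear forms graph. Comparing parameters shows that $q$ is a prime power, $\beta=q^e-1$ and $\G\cong Bil_q(d\times e)$. So $\G$ is not a counterexample. This proves Theorem \ref{theo-general}, and with it Theorem \ref{theo-main}.\wbull

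\section{Concluding remarks}\label{sect-concl}

One would like Theorem \ref{theo-main} with $d_0=3$, and we have not been able to prove this. Already Lemma \ref{lem-lines} needs $q^d$ to exceed a fixed power of $q$, so the smallest diameters seem to require a different method. For $3\le d<d_0$, the cases listed in the abstract remain open.

It is also natural to ask what happens for the values of $\beta$ that Theorem \ref{theo-general} omits. Gavrilyuk and Vidali \cite{GV} suggest that the bilinear forms graphs may be the only graphs with classical parameters $(d,2,1,\beta)$. For $d\ge d_0$, Theorem \ref{theo-general} confirms this whenever $\beta\ge2^{d+1}-1$. For general $q$, a classification in the omitted range would have to include the alternating and the quadratic forms graphs.

\end{document}
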